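\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spec}{spec}
\numberwithin{equation}{section}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remarks}[claim]{Remarks}

\begin{document}

\title{Spectral optimization for star-shaped interactions in three dimensions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the Laplacian in $\R^3$ with a strongly singular interaction on a star of $N$ equally long arms, finite or infinite. Exner and Kondej showed that for $N=2,3,4,6,12$ the regular star is the only maximizer of the principal eigenvalue. We give a short proof based on the fact that the operator coupling two arms is a power series in $1+\cos\phi$, where $\phi$ is their angle, with positive operators as coefficients. No information on the sign, simplicity or symmetry of the ground state is needed, and an elementary induction takes the place of the Cohn--Kumar theorem.
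\end{abstract}

\section{Introduction}\label{s:intro}

Spectral isoperimetric problems ask which shape of a given size makes an eigenvalue extremal. For the singular Schr\"odinger operators given formally by
\begin{equation}\label{formal}
H_{\alpha,\gamma}=-\Delta+\tilde\alpha\,\delta(x-\gamma)
\end{equation}
the shape is that of the set $\gamma$. In the plane, the ground state energy is largest for the circle among loops of a given length \cite{EHL06}, and for the equiangular star among equilateral stars \cite{EL18}; a $\delta'$ version of the latter result appeared recently \cite{Ex26}.

Stars in $\R^3$ were treated by Exner and Kondej \cite{EK19}. They proved that for $N=2,3,4,6,12$ the unique maximizer is the star directed to two antipodal points, or to the vertices of a regular triangle, tetrahedron, octahedron or icosahedron, respectively. Their argument compares Birman--Schwinger kernels \emph{pointwise}, by means of the universal optimality theorem of Cohn and Kumar \cite{CK07}. To make use of a pointwise inequality they need a Perron--Frobenius property of the unbounded, regularized Birman--Schwinger operator, from which they infer that the ground state of the regular star is positive and the same on all arms.

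In this note we compare \emph{operators} instead. We keep from \cite{EL18,EK19} the Birman--Schwinger setting and the idea of testing with vectors whose components are all equal. The new ingredient is the expansion in Lemma~\ref{l:expansion}, which does two jobs. It reduces the problem for the regular star to a single arm by completing a square, and it reduces the comparison of two stars to the sums $\sum_{i\ne j}(1+\cos\phi_{ij})^k$. The Perron--Frobenius and symmetry arguments are then unnecessary. The inequality for these sums is a special case of \cite{CK07}, but we prove it directly, uniqueness included, by a two-term recursion. Apart from textbook facts, the only result we quote is the abstract resolvent formula by which the operator is defined.

Sec.~\ref{s:prelim} recalls that definition. Sec.~\ref{s:existence} contains a routine existence lemma, which serves only to make the final inequality strict. The optimization is carried out in Sec.~\ref{s:optim}, the main result being Theorem~\ref{th:main}.

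\section{Preliminaries}\label{s:prelim}

Fix $\alpha\in\R$, $L\in(0,\infty]$ and $N\ge2$. A star $\gamma$ is given by distinct unit vectors $\bar\gamma_1,\dots,\bar\gamma_N\in\R^3$, its arms being $\gamma_i(s)=s\bar\gamma_i$, $0\le s<L$. Points $\gamma_i(s)$ and $\gamma_j(t)$ on arms with $\bar\gamma_i\cdot\bar\gamma_j=c\in[-1,1)$ are at the distance $\rho_c(s,t)$, where
\begin{equation}\label{distance}
\rho_c(s,t)^2=(s+t)^2-2(1+c)st\ \ge\ \tfrac12(1-c)(s+t)^2 .
\end{equation}
For $\kappa>0$ put $G_\kappa(r):=\e^{-\kappa r}/(4\pi r)$ and let $T_\kappa(c)$ be the operator on $L^2(0,L)$ with the kernel $G_\kappa(\rho_c(s,t))$. By \eqref{distance} the kernel is at most a $c$-dependent multiple of $(s+t)^{-1}$, so Hilbert's inequality bounds $\|T_\kappa(c)\|$ uniformly in $\kappa$.

The interaction of an arm with itself is the limit, as $d\to0$, of the convolution with $G_\kappa(\sqrt{s^2+d^2})$ plus $\frac1{2\pi}\ln d$. This is the Fourier multiplier $\frac1{2\pi}\big(K_0(d\sqrt{p^2+\kappa^2})+\ln d\big)$, and the limit gives the self-adjoint operator $D_\kappa$ on $L^2(0,L)$ with the quadratic form
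\begin{equation}\label{diagonal}
\mu_\kappa\|f\|^2-\frac1{4\pi}\int_\R\ln\Big(1+\frac{p^2}{\kappa^2}\Big)|\hat f(p)|^2\,\dd p\,,\qquad
\mu_\kappa:=\frac1{2\pi}\Big(\psi(1)-\ln\frac\kappa2\Big).
\end{equation}
Here $\psi$ is the digamma function, $\hat f$ is the unitary Fourier transform of $f$ extended by zero, and the form domain $\mathcal D$ consists of all $f$ for which the integral is finite. The Birman--Schwinger operator $Q_{\kappa,\gamma}$ on $L^2(0,L)^N$ is the matrix with the diagonal entries $D_\kappa$ and the off-diagonal entries $T_\kappa(\bar\gamma_i\cdot\bar\gamma_j)$. We write
\[
\lambda_\gamma(\kappa):=\sup\spec Q_{\kappa,\gamma}\,.
\]

The meaning of \eqref{formal} is the usual one \cite{EK02,EK08,EK19}. The trace map $\tau:W^{2,2}(\R^3)\to L^2(0,L)^N$ to the arms is bounded and its kernel is dense in $L^2(\R^3)$. Put $R_\kappa:=(\tau(-\Delta+\kappa^2)^{-1})^*$. Every entry of $Q_{\kappa',\gamma}-Q_{\kappa,\gamma}$, including the diagonal ones, has the kernel $(G_{\kappa'}-G_\kappa)(|\gamma_i(s)-\gamma_j(t)|)$, so that
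\[
Q_{\kappa',\gamma}-Q_{\kappa,\gamma}=(\kappa^2-\kappa'^2)R_{\kappa'}^*R_\kappa\,.
\]
In particular, $\lambda_\gamma$ is continuous. Moreover, $\lambda_\gamma(\kappa)\le\mu_\kappa+\mathrm{const}\to-\infty$ as $\kappa\to\infty$, hence $\alpha\notin\spec Q_{\kappa,\gamma}$ for large $\kappa$. Under these conditions, by \cite[Thm.~2.1]{Po01} and \cite[Thm.~2.19]{CFP18}, Krein's formula
\[
(H_{\alpha,\gamma}+\kappa^2)^{-1}=(-\Delta+\kappa^2)^{-1}+R_\kappa(\alpha-Q_{\kappa,\gamma})^{-1}R_\kappa^*
\]
defines a self-adjoint extension $H_{\alpha,\gamma}$ of $-\Delta\!\upharpoonright\!\ker\tau$, and for all $\kappa>0$ one has
\begin{equation}\label{BS}
-\kappa^2\in\spec H_{\alpha,\gamma}\quad\Longleftrightarrow\quad\alpha\in\spec Q_{\kappa,\gamma}\,.
\end{equation}
The operator maps $u=w+R_\kappa f$, where $w\in W^{2,2}(\R^3)$ and $\tau w=(\alpha-Q_{\kappa,\gamma})f$, to $-\Delta w-\kappa^2R_\kappa f$. The relation between $w$ and $f$ is the boundary condition of a two-dimensional point interaction in the planes normal to the arms, as imposed in \cite{EK19}.

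We are interested in
\[
\epsilon_\gamma:=\inf\spec H_{\alpha,\gamma}\,,
\]
which is the principal eigenvalue whenever there is one. We have $\epsilon_\gamma\le0$, because $\R^3\setminus\gamma$ contains arbitrarily large balls. If $\lambda_\gamma(\kappa)>\alpha$, then $\lambda_\gamma(\kappa')=\alpha$ for some $\kappa'>\kappa$. Hence \eqref{BS} shows that $\epsilon_\gamma$ is finite and
\begin{equation}\label{BS2}
\epsilon_\gamma=-\kappa^2\ \Rightarrow\ \lambda_\gamma(\kappa)\ge\alpha\,,\qquad\quad
\lambda_\gamma(\kappa)>\alpha\ \Rightarrow\ \epsilon_\gamma<-\kappa^2 .
\end{equation}

Finally, we introduce the averaged operator on a single arm,
\begin{equation}\label{average}
A_{\kappa,\gamma}:=D_\kappa+\frac1N\sum_{i\ne j}T_\kappa(\bar\gamma_i\cdot\bar\gamma_j)\,,\qquad a_\gamma(\kappa):=\sup\spec A_{\kappa,\gamma}\,,
\end{equation}
where the sum runs over ordered pairs. Testing $Q_{\kappa,\gamma}$ with the vectors $(g,\dots,g)$ gives
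\begin{equation}\label{test}
a_\gamma(\kappa)\le\lambda_\gamma(\kappa)\,.
\end{equation}

\section{Existence of eigenvalues}\label{s:existence}

The use of a widely spread trial function in part (b) below follows \cite{EI01,EK02}.

\begin{lemma}\label{l:existence}
(a) The essential spectra of $A_{\kappa,\gamma}$ and $Q_{\kappa,\gamma}$ are empty if $L<\infty$, and lie in $(-\infty,\mu_\kappa]$ if $L=\infty$.

\noindent (b) If $L=\infty$ and $\gamma$ is not a straight line, then $a_\gamma(\kappa)>\mu_\kappa$.
\end{lemma}

\begin{proof}
(a) The weight in \eqref{diagonal} tends to infinity with $|p|$, so by Rellich's criterion the cut-off to a bounded interval is compact from $\mathcal D$ to $L^2$. For $L<\infty$ the resolvents are therefore compact. For $L=\infty$ the operator $T_\kappa(c)\chi_{(1,\infty)}$ is Hilbert--Schmidt by \eqref{distance}, while $T_\kappa(c)\chi_{(0,1)}$ is compact on $\mathcal D$. Thus $T_\kappa(c)$ is $D_\kappa$-compact, and the claim follows from Weyl's theorem and $D_\kappa\le\mu_\kappa$.

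(b) For $g_\delta(s)=\e^{-\delta s}$ we have
\[
\big((\mu_\kappa-D_\kappa)g_\delta,g_\delta\big)=\frac1{8\pi^2}\int_\R\frac{\ln(1+p^2/\kappa^2)}{p^2+\delta^2}\,\dd p\ \le\ \frac1{4\pi\kappa}\,.
\]
As $\delta\to0$, $(T_\kappa(c)g_\delta,g_\delta)$ tends to $I(c):=\int_0^\infty\!\int_0^\infty G_\kappa(\rho_c(s,t))\,\dd s\,\dd t$. The function $I$ is strictly increasing and $I(-1)=\int_0^\infty rG_\kappa(r)\,\dd r=1/(4\pi\kappa)$. Hence $\frac1N\sum_{i\ne j}I(\bar\gamma_i\cdot\bar\gamma_j)>1/(4\pi\kappa)$ unless $N=2$ and $\bar\gamma_1\cdot\bar\gamma_2=-1$, and so $((A_{\kappa,\gamma}-\mu_\kappa)g_\delta,g_\delta)>0$ for small $\delta$.
\end{proof}

\section{Energy optimization}\label{s:optim}

From now on $N\in\{2,3,4,6,12\}$, and $\sigma$ denotes the regular star with $N$ arms of length $L$. The inner products of a fixed $\bar\sigma_i$ with the other directions do not depend on $i$. They are listed below, with $\eta:=5^{-1/2}$; the last column is used in the proof of Lemma~\ref{l:sphere}.
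\begin{center}
\begin{tabular}{llll}
$N$ & configuration & inner products & $\xi_1,\dots,\xi_d$\\ \hline
\rule{0pt}{2.8ex}$2,3,4$ & simplex & $-\frac1{N-1}$ ($N-1$ times) & $-\frac1{N-1},\,-\frac1{N-1}$\\[.3em]
$6$ & octahedron & $-1$; $0$ (four times) & $-1,\,0,\,0$\\[.3em]
$12$ & icosahedron & $-1$; $\pm\eta$ (five times each) & $-1,\,-\eta,\,-\eta,\,\eta,\,\eta$
\end{tabular}
\end{center}

The first lemma separates the angle from the variables along the arms. The identity behind it is a form of Sommerfeld's integral for $G_\kappa$, and its consequence $T_\kappa(c)\ge0$ is an instance of the reflection positivity of the free Green function \cite{GJ87}.

\begin{lemma}\label{l:expansion}
For $\kappa>0$ and any nonzero $f\in L^2(0,L)$ there are numbers $b_k(f)>0$, independent of $c$, such that
\begin{equation}\label{expansion}
(T_\kappa(c)f,f)=\sum_{k=0}^\infty b_k(f)\,(1+c)^k\,,\qquad -1\le c<1\,.
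\end{equation}
In particular, $T_\kappa(c)\ge0$.
\end{lemma}

\begin{proof}
Put
\[
w_k(m):=\frac{(m^2-\kappa^2)^k}{4\pi\,2^k\,k!}\,,\qquad \varphi_k(r):=\int_\kappa^\infty w_k(m)\,\e^{-mr}\,\dd m\,.
\]
Then $\varphi_0=G_\kappa$. Since $w_{k+1}'=mw_k$ and $w_{k+1}(\kappa)=0$, integration by parts gives $\varphi_{k+1}(r)=-\varphi_k'(r)/r$. The $k$-th derivative of $z\mapsto G_\kappa(\sqrt z)$ is therefore $(-\frac12)^k\varphi_k(\sqrt z)$. This function is analytic for $\mathrm{Re}\,z>0$, and $0\le2(1+c)st<(s+t)^2$ for $s,t>0$. By \eqref{distance}, its Taylor series at $(s+t)^2$ thus yields
\[
G_\kappa(\rho_c(s,t))=\sum_{k=0}^\infty\frac{(1+c)^k}{k!}\int_\kappa^\infty w_k(m)\,\big(s^k\e^{-ms}\big)\big(t^k\e^{-mt}\big)\,\dd m\,.
\]
All terms are nonnegative and $(T_\kappa(c)|f|,|f|)<\infty$, so Fubini's theorem gives \eqref{expansion} with
\[
b_k(f)=\frac1{k!}\int_\kappa^\infty w_k(m)\,\Big|\int_0^Ls^k\e^{-ms}f(s)\,\dd s\Big|^2\dd m\,.
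\]
This is positive because the Laplace transform is injective.
\end{proof}

It remains to compare the powers of $1+c$. For a polynomial $p$ put
\[
\Lambda(p):=\sum_{i\ne j}p(\bar\gamma_i\cdot\bar\gamma_j)-\sum_{i\ne j}p(\bar\sigma_i\cdot\bar\sigma_j)\,.
\]
The use of Legendre polynomials in the next proof goes back to Yudin \cite{Yu93} and, for the icosahedron, to Andreev \cite{An96}. Partial products such as $q_l$ appear in \cite{CK07,CW12} in connection with Hermite interpolation, for which the recursion \eqref{recursion} is a substitute.

\begin{lemma}\label{l:sphere}
We have $\Lambda((1+c)^k)\ge0$ for all $k\ge0$. If $\gamma$ is not congruent with $\sigma$, the inequality is strict for some $k$.
\end{lemma}

\begin{proof}
With $\xi_1,\dots,\xi_d$ from the table, put $q_0:=1$, $q_l(c):=(c-\xi_1)\cdots(c-\xi_l)$, and $\Lambda_{k,l}:=\Lambda((1+c)^kq_l)$. Since $(1+c)q_l=q_{l+1}+(1+\xi_{l+1})q_l$, we have
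\begin{equation}\label{recursion}
\Lambda_{k+1,l}=\Lambda_{k,l+1}+(1+\xi_{l+1})\,\Lambda_{k,l}\,,\qquad 0\le l<d\,,
\end{equation}
with nonnegative coefficients. By induction on $k$, all $\Lambda_{k,l}$ are nonnegative once this is known for $l=d$ and for $k=0$.

\emph{The case $l=d$.} On $[-1,1]$ the polynomial $q_d$ is nonnegative and vanishes exactly at the inner products in the table. Hence $\Lambda_{k,d}\ge0$.

\emph{The case $k=0$, $l<d$.} We may add the terms $i=j$ to both sums in $\Lambda$, as they cancel. For the Legendre polynomials $P_n$ the addition theorem gives
\[
\sum_{i,j}P_n(\bar\gamma_i\cdot\bar\gamma_j)=\frac{4\pi}{2n+1}\sum_{m=-n}^n\Big|\sum_iY_{nm}(\bar\gamma_i)\Big|^2\ge0\,.
\]
For $\sigma$ this sum vanishes if $1\le n<d$, as one reads off the table using parity, $P_2(0)=-\frac12$ and $P_2(\eta)=P_4(\eta)=-\frac15$. Together with $\Lambda(1)=0$ this shows that $\Lambda(P_n)\ge0$ for $0\le n<d$. The power $c^n$ is a nonnegative combination of $P_0,\dots,P_n$, so $\Lambda(c^n)\ge0$ for these $n$ too. This settles every $q_l$ with $l<d$ whose roots are nonpositive. The only other one occurs for $N=12$, namely
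\[
q_4=c^4+(1+\eta)\big(c^3-\tfrac15c\big)+\big(\eta-\tfrac15\big)c^2-\tfrac15\eta\,,
\]
and $\Lambda(q_4)\ge0$ because $c^3-\frac15c=\frac25(P_3+P_1)$ and $\eta>\frac15$.

\emph{Strictness.} By \eqref{recursion}, $\Lambda_{d,0}\ge\Lambda_{d-1,1}\ge\dots\ge\Lambda_{0,d}$. So if $\Lambda((1+c)^d)=0$, all $\bar\gamma_i\cdot\bar\gamma_j$ with $i\ne j$ are zeros of $q_d$. For $N\le4$ the Gram matrices of $\gamma$ and $\sigma$ then coincide. For $N=6$ the six points lie on three orthogonal lines and form an octahedron.

For $N=12$ take any $\bar\gamma_i$ as the north pole. The other eleven points lie at the south pole or on the circles at the heights $\pm\eta$. Two points on the same circle, with longitudes differing by $\theta$, have the inner product $\frac15(1+4\cos\theta)$. This must be $\pm\eta$, so $\cos\theta=\frac14(-1\pm\sqrt5)$ and $\theta$ is a multiple of $2\pi/5$. Each circle thus carries at most five points, and counting shows that the south pole is occupied and both circles carry regular pentagons. As $i$ was arbitrary, the configuration is centrally symmetric, so one pentagon determines the other. This fixes the configuration up to a rotation, and $\gamma$ is congruent with $\sigma$.
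\end{proof}

The two lemmata combine to give the main result.

\begin{theorem}\label{th:main}
Let $N\in\{2,3,4,6,12\}$, $\alpha\in\R$ and $L\in(0,\infty]$. If $\gamma$ is not congruent with $\sigma$, then
\[
\epsilon_\gamma<\epsilon_\sigma\,,
\]
except when $L<\infty$ and $\epsilon_\gamma=\epsilon_\sigma=0$, in which case neither star has a principal eigenvalue. Thus $\sigma$ is the unique maximizer up to congruence.
\end{theorem}

\begin{proof}
Fix $\kappa>0$. The sum $\sum_{j:\,j\ne i}T_\kappa(\bar\sigma_i\cdot\bar\sigma_j)$ does not depend on $i$, so it equals $A_{\kappa,\sigma}-D_\kappa$. Hence for $f=(f_1,\dots,f_N)\in\mathcal D^N$ we have, in the form sense,
\begin{equation}\label{square}
\sum_i(A_{\kappa,\sigma}f_i,f_i)-(Q_{\kappa,\sigma}f,f)=\sum_{i<j}\big(T_\kappa(\bar\sigma_i\cdot\bar\sigma_j)(f_i-f_j),f_i-f_j\big)\ge0
\end{equation}
by Lemma~\ref{l:expansion}. It follows that $\lambda_\sigma(\kappa)\le a_\sigma(\kappa)$. Next, Lemmata~\ref{l:expansion} and \ref{l:sphere} give
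\begin{equation}\label{comparison}
\big((A_{\kappa,\gamma}-A_{\kappa,\sigma})g,g\big)=\frac1N\sum_{k=0}^\infty b_k(g)\,\Lambda\big((1+c)^k\big)>0\qquad\text{for all }g\ne0\,.
\end{equation}
If $a_\sigma(\kappa)$ is an eigenvalue of $A_{\kappa,\sigma}$, we insert an eigenfunction and get $a_\sigma(\kappa)<a_\gamma(\kappa)$. If it is not, it belongs to the essential spectrum. Then $L=\infty$ and $a_\sigma(\kappa)\le\mu_\kappa<a_\gamma(\kappa)$ by Lemma~\ref{l:existence}; note that $\gamma$ is not a straight line, since that is the regular star for $N=2$. In either case, by \eqref{test},
\[
\lambda_\sigma(\kappa)\le a_\sigma(\kappa)<a_\gamma(\kappa)\le\lambda_\gamma(\kappa)\,.
\]
If $\epsilon_\sigma<0$, choose $\kappa=\sqrt{-\epsilon_\sigma}$. Then \eqref{BS2} gives $\alpha\le\lambda_\sigma(\kappa)<\lambda_\gamma(\kappa)$, and so $\epsilon_\gamma<\epsilon_\sigma$. If $\epsilon_\sigma=0$, the inequality can fail only when $\epsilon_\gamma=0$. This is impossible for $L=\infty$, because then $\lambda_\gamma(\kappa)>\mu_\kappa>\alpha$ for small $\kappa$.
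\end{proof}

\begin{remarks}
{\rm (a) A negative $\epsilon_\gamma$ is indeed an eigenvalue, unless $\gamma$ is an infinite straight line. For $\kappa=\sqrt{-\epsilon_\gamma}$ we have $\lambda_\gamma(\kappa)=\alpha$ by \eqref{BS2}. By Lemma~\ref{l:existence} and \eqref{test} there is an $f\ne0$ with $Q_{\kappa,\gamma}f=\alpha f$, and $R_\kappa f$ is an eigenfunction of $H_{\alpha,\gamma}$. The theorem also covers the case $N=2$, $L=\infty$, where the maximizer has no ground state to serve as a trial function.

(b) The whole comparison is contained in \eqref{square} and \eqref{comparison}, from which the singular operator $D_\kappa$ has cancelled. If the existence of the principal eigenvalue of $H_{\alpha,\sigma}$ is taken as given, Sec.~\ref{s:existence} can be omitted: a vector $f\ne0$ with $Q_{\kappa,\sigma}f=\alpha f$ satisfies
\[
\alpha\|f\|^2\le\sum_i(A_{\kappa,\sigma}f_i,f_i)<\sum_i(A_{\kappa,\gamma}f_i,f_i)\le\lambda_\gamma(\kappa)\|f\|^2 .
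\]
}
\end{remarks}

\end{document}
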